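# Robin eigenvalues of Pucci's operator: the curvature term, complete expansions, and an anomalous term of order α^{2/3}

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birindelli and Patrizi proved that the principal Robin eigenvalues of Pucci's operator satisfy $\lambda^+_\alpha\sim-A\alpha^2$ and $\lambda^-_\alpha\sim-a\alpha^2$ as $\alpha\to+\infty$. We find the second term under the same hypotheses. On $C^3$ domains we determine both eigenvalues up to $O(1)$ by an equation on the boundary. For an open dense set of smooth domains, $\lambda_\alpha^+$ has a complete expansion in powers of $\alpha^{-1/2}$. This fails for $\lambda^-_\alpha$ when $n\ge3$ and $a<A$: on a nonempty open set of smooth domains its third term has order $\alpha^{2/3}$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded $C^2$ domain with boundary $\Sigma$ and outer normal $\nu$. Let $0<a\le A$. For symmetric matrices of any size put
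$$\mathcal M^+(X)=\max_{aI\le\sigma\le AI}\operatorname{tr}(\sigma X),\qquad \mathcal M^-(X)=\min_{aI\le\sigma\le AI}\operatorname{tr}(\sigma X).$$
The problem
$$\mathcal M^+(D^2u)+\lambda u=0\ \text{ in }\Omega,\qquad \partial_\nu u=\alpha u\ \text{ on }\Sigma$$
has two principal eigenvalues $\lambda^+_\alpha$ and $\lambda^-_\alpha$, with positive and negative eigenfunctions respectively [BP]. To treat them together, let
$$(\mathcal M,c,\lambda_\alpha)=(\mathcal M^+,A,\lambda_\alpha^+)\quad\text{or}\quad(\mathcal M^-,a,\lambda^-_\alpha).$$
After the change $u\mapsto-u$ in the second case, the definition in [BP] reads as follows. The number $\Lambda_\alpha:=-\lambda_\alpha$ is the infimum of those $\Lambda$ for which there is a bounded, lower semicontinuous $v>0$ on $\overline\Omega$ satisfying, in the viscosity sense,
$$\mathcal M(D^2v)\le\Lambda v\ \text{ in }\Omega,\qquad \partial_\nu v\ge\alpha v\ \text{ on }\Sigma.\tag{1.1}$$

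### Previous results

The main theorem of Birindelli and Patrizi [BP] is $\lambda_\alpha=-c\alpha^2+o(\alpha^2)$. To my knowledge it is still the best result for $a<A$.

Much more is known for the Laplacian, $a=A=1$. Let $H$ be the sum of the principal curvatures of $\Sigma$.

- The leading term was proved by Lou and Zhu [LZ].
- The second term, $-\alpha\max H$, is due to Pankrashkin [P] and Exner, Minakov and Parnovski [EMP] in the plane. Pankrashkin and Popoff [PP1, PP2] obtained it in all dimensions, with remainder $o(\alpha)$, $O(\alpha^{2/3})$, $O(\alpha^{1/2})$ for $C^2$, $C^3$, $C^4$ domains respectively.
- In [PP2] the problem is reduced to the operator $-\Delta_\Sigma-\alpha H$, with error $O(\log\alpha)$ for $C^2$ domains and $O(1)$ for $C^3$ domains. This gives a third term when $H$ has a unique nondegenerate maximum.
- Helffer and Kachmar [HK] obtained complete expansions in the plane.

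Kovařík and Pankrashkin [KP] found two terms for the $p$-Laplacian. These results rely on a variational structure, which Pucci's operators lack.

### New results

Let $S=D\nu$ be the shape operator of $\Sigma$, with eigenvalues $\kappa_i$ (positive for a ball). Put $h=\mathcal M(S)$. According to the sign, $h$ is
$$h_+=A\sum_{\kappa_i>0}\kappa_i+a\sum_{\kappa_i<0}\kappa_i\qquad\text{or}\qquad h_-=a\sum_{\kappa_i>0}\kappa_i+A\sum_{\kappa_i<0}\kappa_i .$$
Let $h_*=\max_\Sigma h>0$ and $\mathcal K=\{h=h_*\}$. Define $R_\alpha=R^\pm_\alpha$ by
$$\lambda_\alpha=-c\alpha^2-h_*\alpha+R_\alpha .$$

**Theorem 1 (second term).** *If $\Sigma\in C^2$, then $R_\alpha=o(\alpha)$ and $R_\alpha\ge-C$. If $\Sigma\in C^{2,\theta}$ with $0<\theta\le1$, then $R_\alpha=O(\alpha^{2/(2+\theta)})$.*

Write $\nabla$ for covariant differentiation on $\Sigma$, and set
$$\mathcal H_\alpha[w]=\mathcal M(\alpha S+\nabla^2w)+c|\nabla w|^2,\qquad \mu_\alpha=\inf_{w\in C^2(\Sigma)}\max_\Sigma\mathcal H_\alpha[w].$$

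**Theorem 2 (effective equation).** *If $\Sigma\in C^3$, then $\lambda_\alpha=-c\alpha^2-\mu_\alpha+O(1)$.*

The third term depends on the type of the maximum points.

**Regular points.** Call $x\in\Sigma$ *regular* if $S(x)$ is invertible or $a=A$. Since $\mathcal M^\pm(Y)=\frac{A+a}2\operatorname{tr}Y\pm\frac{A-a}2\operatorname{tr}\sqrt{Y^2}$, the function $\mathcal M$ is then smooth near $S(x)$. Its derivative there is $\sigma=\frac{A+a}2I\pm\frac{A-a}2\operatorname{sgn}S(x)$. For regular $x\in\mathcal K$ and $\Sigma\in C^4$, put
$$E(x)=\operatorname{tr}\Big(\sigma\sqrt{-\nabla^2h(x)/(2c)}\Big).\tag{1.2}$$

**Kinks.** Take the sign $-$, with $a<A$ and $\Sigma\in C^3$. Let $x\in\mathcal K$, and suppose that $0$ is a simple eigenvalue of $S(x)$. Near $S(x)$ we have $\mathcal M^-=\min(G_1,G_2)$. Here the smooth functions $G_1$ and $G_2$ give the eigenvalue near $0$ the weights $a$ and $A$ respectively, and weight the other eigenvalues as $\mathcal M^-$ does.

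Put $h_j=G_j(S)$ and $\sigma_j=DG_j(S(x))$. Call $x$ a *kink* if $\nabla h_1(x)$ and $\nabla h_2(x)$ are both nonzero. Since $x$ maximizes $\min(h_1,h_2)$, we then have $\nabla h_1(x)=-p_1e$ and $\nabla h_2(x)=p_2e$, with $|e|=1$ and $p_j>0$. With $b_j=\langle\sigma_je,e\rangle\in[a,A]$, put
$$E(x)=\sup_{z\in C^1_c(\mathbb R)}\ \inf_{r\in\mathbb R}\Big[\max\big(p_1r-b_1z'(r),\,-p_2r-b_2z'(r)\big)-az(r)^2\Big].\tag{1.3}$$

**Theorem 3 (third term).**

*(a) If $\Sigma\in C^4$, then $R^+_\alpha=O(\alpha^{1/2})$.*

*(b) For either sign, if $\Sigma\in C^4$ and all points of $\mathcal K$ are regular, then $R_\alpha=\alpha^{1/2}(\min_{\mathcal K}E+o(1))$.*

*(c) For the sign $-$, if $\Sigma\in C^3$ and all points of $\mathcal K$ are kinks, then $R^-_\alpha=\alpha^{2/3}(\min_{\mathcal K}E+o(1))$, and $0<\min_{\mathcal K}E<\infty$.*

Part (b) allows degenerate and non-isolated maxima. In particular, it covers every planar $C^4$ domain.

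**Theorem 4 (all orders).** *For either sign, let $\Sigma\in C^\infty$, and suppose that every $x\in\mathcal K$ is regular with $\nabla^2h(x)<0$. Then there are real numbers $\beta_j$ such that, for every $J\ge0$,*
$$\lambda_\alpha=-c\alpha^2-h_*\alpha+\alpha^{1/2}\min_{\mathcal K}E+\sum_{j=0}^J\beta_j\alpha^{-j/2}+O(\alpha^{-(J+1)/2}).$$

For $n\ge3$, I am not aware of a previous proof of Theorem 4 even for the Laplacian.

**Theorem 5.** *Give smooth domains the $C^\infty$ topology of their boundary embeddings.*

*(a) For the sign $+$, the hypothesis of Theorem 4 holds on an open dense set of domains.*

*(b) If $n\ge3$ and $a<A$, the hypothesis of Theorem 3(c) holds on a nonempty open set of domains.*

Thus the exponent $2/3$ given by Theorem 1 for $\theta=1$ is optimal for $\lambda_\alpha^-$ even on smooth domains. This has no counterpart for the Laplacian or for $\lambda^+_\alpha$. We do not compute the third coefficient outside cases (b) and (c) of Theorem 3, although Theorem 2 still applies there.

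The proofs use sub- and supersolutions in the spirit of [BNV]. The idea of an effective boundary operator comes from [PP2], and the WKB construction follows the pattern of [HS, HK].

## 2. Tools

Throughout, $\alpha$ is large, and $C,c_1>0$ are constants independent of $\alpha$ that may change from line to line. Put $m=n-1$ and
$$\mathcal N[U]=e^{-U}\mathcal M(D^2e^U)=\mathcal M(D^2U+DU\otimes DU).$$

Let $t=d(x)$ be the distance to $\Sigma$, and let $\pi(x)=x-d\,Dd$ be the nearest boundary point. On a collar $\{t\le2\delta\}$, $d$ is as smooth as $\Sigma$ and $Dd=-\nu\circ\pi$. Moreover $-D^2d=S(I-tS)^{-1}$, extended by zero in the normal direction. Hence
$$\mathcal N[-\alpha d]=c\alpha^2+\alpha\mathcal M(-D^2d)=c\alpha^2+\alpha\,h\circ\pi+O(\alpha t).\tag{2.1}$$

For an integer $N\ge2$, define $g=g_N\in C^2[0,\infty)$ by $g(0)=0$ and $g'(t)=(1-(t/\delta)^N)_+^2$. It is constant for $t\ge\delta$, and on $[0,\delta]$ it satisfies
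$$0\le1-g'\le Ct^N,\qquad|g''|\le Ct^{N-1},\qquad1-(g')^2\ge c_1t^N.\tag{2.2}$$
Let $\zeta$ be a smooth function equal to $1$ on $[0,\delta]$ and to $0$ on $[3\delta/2,\infty)$.

**Lemma 1.** *(i) If $U\in C^2(\overline\Omega)$ and $\partial_\nu U\ge\alpha$ on $\Sigma$, then $\Lambda_\alpha\le\max\mathcal N[U]$.*

*(ii) Let $\Omega'\subset\overline\Omega$ be nonempty and relatively open. Suppose that $U\in C^2(\Omega')$ tends to $-\infty$ at the relative boundary of $\Omega'$, and that $\partial_\nu U\le\alpha$ on $\Omega'\cap\Sigma$. Then $\Lambda_\alpha\ge\inf_{\Omega'}\mathcal N[U]$.*

*Proof.* For (i), take $v=e^U$ in (1.1).

For (ii), let $(v,\Lambda)$ satisfy (1.1), and extend $d$ from the collar to a $C^2$ function on $\overline\Omega$. The function $\log v$ is bounded. So, for $0<\eta<1$, the function $U+\eta d-\log v$ attains its maximum at a point $x_\eta$ lying in a compact subset of $\Omega'$ that does not depend on $\eta$.

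A multiple of $e^{U+\eta d}$ touches $v$ from below at $x_\eta$. Since $\partial_\nu(U+\eta d)<\alpha$ on $\Sigma$, the viscosity inequality gives $\mathcal N[U+\eta d](x_\eta)\le\Lambda$, even if $x_\eta\in\Sigma$. Let $\eta\to0$. ∎

The next lemma requires no smallness of the perturbation $Z$.

**Lemma 2.** *At a point where $DU\ne0$ and $|D^2U|\le L_0|DU|$, for any $C^2$ function $Z$ there is $b\in[a,A]$ such that*
$$\big|\mathcal N[U+Z]-\mathcal N[U]-b\,(2DU\cdot DZ+|DZ|^2)\big|\le C_0\big(|D^2Z|+L_0|DZ|\big),$$
*where $C_0=C_0(n,A)$.*

*Proof.* Write $X=D^2U$, $p=DU$, $q=DZ$ and $e=p/|p|$. Dropping $D^2Z$ changes $\mathcal N[U+Z]$ by at most $C|D^2Z|$. Choose an orthogonal matrix $P$ with $p+q=|p+q|Pe$ and $|P-I|\le C|q|/|p|$. By orthogonal invariance,
$$\mathcal M\big(X+(p+q)\otimes(p+q)\big)=\mathcal M\big(P^TXP+|p+q|^2e\otimes e\big).$$
Replacing $P^TXP$ by $X$ costs at most $CL_0|q|$. By ellipticity, the resulting expression equals $\mathcal N[U]+b(|p+q|^2-|p|^2)$ for some $b\in[a,A]$. ∎

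In all our applications $L_0$ is independent of $\alpha$. Fix $M\ge(C_0+1)/a$. For a $C^2$ function $\rho<1$, Lemma 2 with $Z=M\log(1-\rho)$ gives
$$\mathcal N[U+M\log(1-\rho)]\ge\mathcal N[U]+\frac M{1-\rho}\Big[\frac{|D\rho|^2}{1-\rho}-2b\,DU\cdot D\rho-C\big(|D^2\rho|+|D\rho|\big)\Big].\tag{2.3}$$
The same inequality holds on $\Sigma$ for $\mathcal H_\alpha$, with $b=c$ and $\nabla$ in place of $D$. There it follows directly from the Lipschitz continuity of $\mathcal M$.

If $|D\rho|\ge1/r$ wherever $\rho\ge\frac12$, then for every $K\ge0$
$$\frac1{1-\rho}\Big[\frac{|D\rho|^2}{1-\rho}-\frac K{r^2}\Big]\ge-\frac{2K+K^2}{r^2}.\tag{2.4}$$
This is clear where $\rho\le\frac12$, and follows by completing the square elsewhere.

**Lemma 3.** *The function $\mathcal G(X,p,\tau)=\tau^{-1}\big(\mathcal M(p\otimes p+\tau X)-c|p|^2\big)$ extends to a locally Lipschitz function on $\{p\ne0,\ \tau\ge0\}$. With $e=p/|p|$,*
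$$\mathcal G(X,p,0)=c\langle Xe,e\rangle+\mathcal M(X_{e^\perp}),$$
*where $X_{e^\perp}$ is the compression of $X$ to $e^\perp$. The extension is smooth near $(X,p,0)$ if $X_{e^\perp}$ is invertible or $a=A$.*

*Proof.* For small $|\tau|$, the largest eigenvalue of $p\otimes p+\tau X$ is simple and positive. Locally, choose a smooth unit eigenvector and complete it smoothly to an orthonormal basis. In this basis the matrix is $\operatorname{diag}(|p|^2+\tau s,\ \tau Y)$, with $s$ and $Y$ smooth in $(X,p,\tau)$.

The components of $p$ along the last $m$ basis vectors are $O(\tau)$. Hence at $\tau=0$ we have $s=\langle Xe,e\rangle$ and $Y=X_{e^\perp}$. For small $\tau>0$ we have $\mathcal G=cs+\mathcal M(Y)$, and all the claims follow. ∎

By homogeneity,
$$\mathcal N[U]=c|DU|^2+\alpha\,\mathcal G(D^2U/\alpha,\ DU/\alpha,\ 1/\alpha).\tag{2.5}$$

## 3. Proof of Theorem 1

**Upper bound for $\Lambda_\alpha$.** Let $g=g_2$ and $\bar U=-\alpha g(d)$, so that $\partial_\nu\bar U=\alpha$. For $t\le\delta$, apply Lemma 2 with $U=-\alpha t$ and $Z=\alpha(t-g(t))$. By (2.1) and (2.2),
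$$\mathcal N[\bar U]\le c\alpha^2+h_*\alpha+C\alpha t-c_1\alpha^2t^2\le c\alpha^2+h_*\alpha+C.$$
For $t\ge\delta$ we have $\mathcal N[\bar U]=0$. Lemma 1(i) gives $R_\alpha\ge-C$.

**Lower bound for $\Lambda_\alpha$.** Let $\omega$ be an increasing concave modulus of continuity for the Hessian of the signed distance near $\Sigma$, with $\omega(r)\ge r$. Define $r=r_\alpha\to0$ by $\alpha r^2\omega(r)=1$.

Put the origin at a point of $\mathcal K$. Let $y$ be the projection of $x$ onto $T_0\Sigma$, and let $S_0=S(0)$. Then
$$Dd(x)=-\nu(0)-S_0y+O(|x|\omega(|x|)).$$
The function $q=|y|^2+d^2+2d\langle S_0y,y\rangle$ therefore satisfies
$$q=|x|^2+O(|x|^3),\qquad Dq=2x+O(|x|^2),\qquad Dd\cdot Dq=2d+O(|x|^2\omega(|x|)).$$

On $B_{2r}\cap\overline\Omega$ put $\rho=q/r^2-K\omega(r)d$. For a large fixed $K$ we obtain
$$\partial_\nu\rho\ge0\ \text{ on }\Sigma\cap B_{2r},\qquad \alpha\,Dd\cdot D\rho\ge-C\alpha\omega(r)=-Cr^{-2}.$$
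Also $\rho=|x|^2/r^2+O(r)$, $D\rho=2x/r^2+O(1)$ and $|D^2\rho|\le Cr^{-2}$.

Hence $-\alpha d+M\log(1-\rho)$ is admissible in Lemma 1(ii) on $\{\rho<1\}$. By (2.1), (2.3) and (2.4),
$$\Lambda_\alpha\ge c\alpha^2+h_*\alpha-C\alpha\omega(r)-Cr^{-2}.$$
Thus $R_\alpha\le C\alpha\omega(r)=o(\alpha)$. If $\omega(r)=Cr^\theta$, this bound is $C\alpha^{2/(2+\theta)}$. ∎

**Remark.** Lemmas 1 and 2 hold for every uniformly elliptic, positively $1$-homogeneous, orthogonally invariant operator $F(D^2u)$, convex or not. The constants above are uniform in the choice of origin on $\Sigma$. So the same proof gives, for every such $F$,
$$\lambda^+_\alpha(F)=-\max_\Sigma F(\alpha^2\nu\otimes\nu+\alpha S)+o(\alpha).$$

## 4. Proof of Theorem 2

We use the Evans–Krylov and Caffarelli interior estimates [CC, Theorems 6.6, 8.1 and 8.3] in the following form. Let $\gamma>0$ be small, depending on the dimension and the ellipticity constants. Let $F(X,y)$ be uniformly elliptic and convex or concave in $X$, with $F(0,\cdot)$ bounded and
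$$|F(X,y)-F(X,y')|\le C(1+|X|)|y-y'|^\gamma.$$
Then bounded solutions of $F(D^2W,y)=f$ satisfy interior $C^{1,\gamma}$ estimates if $f$ is bounded, and interior $C^{2,\gamma}$ estimates if $f\in C^\gamma$.

**Lemma 4.** *Let $\Sigma\in C^3$ and $\alpha\ge1$. There is $w\in C^2(\Sigma)$ such that $\mathcal H_\alpha[w]$ equals a constant $\mu^i=O(\alpha)$ on each component $\Sigma_i$, and*
$$|w|+|\nabla w|\le C\sqrt\alpha,\qquad|\nabla^2w|\le C\alpha.\tag{4.1}$$
*Moreover $\mu_\alpha=\max_i\mu^i$.*

*Proof.* Work on one component, with a compatible smooth structure. Approximate the metric in $C^2$, and the second fundamental form in $C^1$, by smooth tensors. Replace $\mathcal M$ by a radial mollification $G$ with $|G-\mathcal M|\le1$. Then $G$ is orthogonally invariant, convex or concave, and satisfies $aI\le DG\le AI$. All estimates below are uniform in these approximations.

For $s\in[0,1]$, consider the problem for the pair $(w,\mu)$
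$$G(s\alpha S+\nabla^2w)+c|\nabla w|^2=\mu,\qquad w(x_1)=0,$$
where $x_1$ is a fixed point. Evaluating at the extrema of $w$ gives $|\mu|\le C\alpha$.

*Gradient bound.* We use Bernstein's method. Let $\beta=\max|\nabla w|$ and $\sigma=DG$. At a point where $|\nabla w|=\beta$ we have $\nabla^2w\,\nabla w=0$. Differentiate the equation in the direction $\nabla w$ and commute derivatives. At that point this gives
$$0\ge\tfrac12\sigma^{ij}\nabla_{ij}|\nabla w|^2\ge a|\nabla^2w|^2-C\alpha\beta-C\beta^2.$$
The equation also gives $c\beta^2\le C\alpha+C|\nabla^2w|$ there. Hence $\beta^4\le C(\alpha^2+\alpha\beta+\beta^2)$, so $\beta\le C\sqrt\alpha$.

*Hessian bound.* In a chart, $W(y)=w(x+y/\sqrt\alpha)-w(x)$ is bounded in $C^1$ on a ball of fixed radius. It solves an equation
$$G_\alpha\big(P(y)^T(D^2W+B(y))P(y)\big)=f(y),\qquad G_\alpha=\alpha^{-1}G(\alpha\,\cdot).$$
Here $P$ is the inverse square root of the metric, and $B$ and $f$ are uniformly bounded, uniformly Lipschitz functions of $(y,DW)$.

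First move the bounded contribution of $B$ to the right side. This gives a $C^{1,\gamma}$ bound for $W$. Then $B$ and $f$ are bounded in $C^\gamma$, which gives a $C^{2,\gamma}$ bound. This proves (4.1), and also a $C^{2,\gamma}$ bound on $w$ for fixed $\alpha$.

*Existence.* At $s=0$ the pair $(0,G(0))$ is a solution. The linearization is $(\dot w,\dot\mu)\mapsto\mathcal L\dot w-\dot\mu$, where $\dot w(x_1)=0$ and $\mathcal L$ is elliptic with no zeroth-order term. This map has index zero, and it is injective by the strong maximum principle. The continuity method therefore gives a solution at $s=1$. The uniform $C^{2,\gamma}$ bound lets us remove the approximations.

Finally, for any $\phi\in C^2(\Sigma)$ we have $\mathcal H_\alpha[\phi]\ge\mu^i$ at a minimum of $\phi-w$ on $\Sigma_i$. Hence $\mu_\alpha=\max_i\mu^i$. ∎

Put $\tilde w=w\circ\pi$ and $U=-\alpha t+\tilde w$. We claim that on the collar of $\Sigma_i$
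$$\mathcal N[U]=c\alpha^2+\mu^i+O(1+\alpha t).\tag{4.2}$$

Differentiating $Dd\cdot D\tilde w=0$ gives $D^2\tilde w\,Dd=-D^2d\,D\tilde w$, which is a tangential vector of size $O(\sqrt\alpha)$. So on $\Sigma$, in the splitting $T\Sigma\oplus\mathbb R\nu$,
$$X:=\frac{D^2U}\alpha=\begin{pmatrix}Y&\xi\\ \xi^T&0\end{pmatrix},\qquad Y=S+\frac{\nabla^2w}\alpha=O(1),\qquad\xi=O(\alpha^{-1/2}).$$
Also $p:=DU/\alpha=\nu+\nabla w/\alpha$. The plane rotation taking $\nu$ to $p/|p|$ has the form $I+T+O(1/\alpha)$, where $T=O(\alpha^{-1/2})$ is skew and block off-diagonal. Conjugation by this rotation changes the diagonal blocks of $X$ by only $O(1/\alpha)$. Lemma 3 then gives $\mathcal G(X,p,1/\alpha)=\mathcal M(Y)+O(1/\alpha)$. By (2.5), this is (4.2) at $t=0$.

Since $\pi=x-d\,Dd$ and $d\in C^3$, both $D\pi$ and $D^2\pi$ change by $O(t)$ between $\pi(x)$ and $x$. By the chain rule and (4.1), the arguments of $\mathcal G$ in (2.5) change by $O(t)$, while $|DU|^2=\alpha^2+|D\tilde w|^2$ changes by $O(\alpha t)$. This proves (4.2).

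**Upper bound.** Take $\bar U=-\alpha g_2(t)+\zeta(t)\tilde w$. For $t\le\delta$, Lemma 2 and (4.2) give
$$\mathcal N[\bar U]\le c\alpha^2+\mu_\alpha+C+C\alpha t-c_1\alpha^2t^2\le c\alpha^2+\mu_\alpha+C.$$
For $t\ge\delta$, (4.1) gives $\mathcal N[\bar U]=O(\alpha)$. Since $\partial_\nu\bar U=\alpha$, Lemma 1(i) yields $\Lambda_\alpha\le c\alpha^2+\mu_\alpha+C$.

**Lower bound.** Work near a component with $\mu^i=\mu_\alpha$, and take $\rho=t^2/r^2$. Then $\partial_\nu\rho=0$ and $-DU\cdot D\rho=2\alpha t/r^2$. For a small fixed $r$, this term in (2.3) absorbs the error $C\alpha t$ in (4.2). By (2.4),
$$\mathcal N[U+M\log(1-\rho)]\ge c\alpha^2+\mu_\alpha-C\qquad\text{for }t<r.$$
Lemma 1(ii) completes the proof. ∎

## 5. Proof of Theorem 3

Put $T_\alpha=\alpha h_*-\mu_\alpha$. Testing with a constant function shows $T_\alpha\ge0$, and Theorem 2 gives $R_\alpha=T_\alpha+O(1)$. Let $w$ be the function of Lemma 4.

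If a $C^2$ function $\phi$ on an open subset of $\Sigma$ tends to $-\infty$ at the boundary of that subset, then
$$\mu_\alpha\ge\inf\mathcal H_\alpha[\phi].\tag{5.1}$$
To see this, evaluate at a minimum of $w-\phi$.

Around a point of $\Sigma$ we use graph coordinates $\xi\in\mathbb R^m$ over the tangent plane. Locally, we choose them to depend continuously on the centre.

### Part (a)

Centre the coordinates at $x_0\in\mathcal K$. Choose $aI\le\sigma\le AI$ with $\operatorname{tr}(\sigma S(x_0))=h_*$, and extend $\sigma$ as a constant matrix in a local orthonormal frame. Then $\operatorname{tr}(\sigma S)\le h_+\le h_*$, with equality at $x_0$. So the $C^2$ function $\operatorname{tr}(\sigma S)$ has a critical point at $x_0$, and $h_+\ge h_*-C|\xi|^2$.

Use $\phi=M\log(1-|\xi|^2/r^2)$ in (5.1). By (2.3) and (2.4), $T_\alpha\le C(\alpha r^2+r^{-2})$. Take $r=\alpha^{-1/4}$. ∎

### The model operators

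To a regular point or kink $x_0\in\mathcal K$ we attach an operator on $\mathbb R^m$:
$$H_0[W]=\min_j\{\operatorname{tr}(\sigma_jD^2W)-V_j(y)\}+c|DW|^2.$$

- At a regular point there is a single index, with $\sigma_1=\sigma$, $h_1=h$ and $V_1(y)=-\frac12\langle\nabla^2h(x_0)y,y\rangle$.
- At a kink, $V_1(y)=p_1\,y\cdot e$ and $V_2(y)=-p_2\,y\cdot e$.

**Lemma 5.** *Let $E=E(x_0)$. At a kink, $0<E<\infty$. In both cases:*

*(i) there is $W\in C^2(\mathbb R^m)$ with $H_0[W]=-E$ and $\sup_y\,y\cdot DW<\infty$;*

*(ii) for every $\eta>0$ there is $W\in C^2(\mathbb R^m)$ with $H_0[W]\le-E+\eta$ and $W\to+\infty$ at infinity.*

*Proof.* For (ii) it suffices to satisfy the inequality with a bounded $W$ having bounded gradient. One then adds a small multiple of $\sqrt{1+|y|^2}$.

*Regular point.* Let $B=\sqrt{-\nabla^2h(x_0)/(2c)}$ and $s=\langle By,y\rangle$. Then $V_1=c|By|^2$, and $W=-s/2$ gives (i).

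For (ii), take $W=\frac\theta{2\beta}e^{-\beta s}$ with $0<\theta<1$ and $\beta>0$. Then
$$H_0[W]\le-\theta Ee^{-\beta s}+\big(2A\beta-c(1-\theta^2)\big)|By|^2.$$
We have $e^{-\beta s}\ge1-\beta s$. We also have $s\le C|By|^2$, even if $B$ is singular. So $H_0[W]\le-\theta E$ for small $\beta$. Take $\theta$ close to $1$.

*Kink.* We seek $W=\int_0^{y\cdot e}z(r)\,dr$. Put $V(r)=\max(p_1r,-p_2r)$ and
$$f(r,z,\mathcal E)=\max\Big(\frac{p_1r-\mathcal E-az^2}{b_1},\ \frac{-p_2r-\mathcal E-az^2}{b_2}\Big).$$
Then $H_0[W]\le-\mathcal E$ is equivalent to $z'\le f(r,z,\mathcal E)$, and likewise for equality. The function $f$ has the sign of $V-\mathcal E-az^2$. By (1.3), $E$ is the supremum of those $\mathcal E$ for which $z'\le f(r,z,\mathcal E)$ has a solution in $C^1_c(\mathbb R)$.

*Step 1: a local bound.* If $\mathcal E\ge0$ and $z'\le f(r,z,\mathcal E)$ on $[r_0-1,r_0+1]$, then
$$\mathcal E+az(r_0)^2\le C(1+|r_0|).\tag{5.2}$$
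Indeed, once $\mathcal E+az^2$ exceeds twice the maximum of $V$ on the interval, we have $z'\le-(\mathcal E+az^2)/(2A)$. This forces blow-up within distance $C(\mathcal E+az(r_0)^2)^{-1/2}$ of $r_0$. The blow-up is forward if $z(r_0)\le0$ and backward otherwise. This proves (5.2), and in particular $E<\infty$.

*Step 2: shooting.* For $L>1$, solve $z'=f(r,z,\mathcal E)$ with $z(-L)=0$. Let $\mathcal I$ be the set of $\mathcal E\ge0$ for which the solution reaches $r=L$ with $z(L)>0$. This set is relatively open in $[0,\infty)$, and it is bounded by (5.2). It contains $0$, because $f(r,0,0)>0$ for $r\neq0$.

For $\mathcal E\in\mathcal I$ we have $az^2\le\max_{[-L,L]}V$, since $f<0$ outside this strip. Therefore at $E_L=\sup\mathcal I>0$ there is a solution $z_L$ with $z_L(\pm L)=0$.

The numbers $E_L$ are bounded by (5.2). So there is $r_1$, independent of $L$, such that $f(r,0,E_L)>0$ for $|r|\ge r_1$. In that range $z_L$ can cross zero only upwards. Hence $rz_L(r)\le0$ for $r_1\le|r|\le L$.

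*Step 3: $E_L\to E$.* For $L>r_1$, the extension of $z_L$ by zero is Lipschitz and satisfies $z'\le f(r,z,E_L)$ almost everywhere. Mollifying it, at the cost of an arbitrarily small decrease in $E_L$, shows that $E\ge E_L>0$.

Conversely, let $z\in C^1_c(-L,L)$ satisfy $z'\le f(r,z,\mathcal E)$. Then $\mathcal E\le E_L$, since otherwise ODE comparison would give $z(L)<z_L(L)=0$. Thus $E_L\to E$.

By (5.2), a subsequence of the $z_L$ converges locally uniformly to a solution of $z'=f(r,z,E)$ on $\mathbb R$. It satisfies $rz(r)\le0$ for $|r|\ge r_1$, which gives (i). Statement (ii) follows from (1.3). ∎

### Parts (b) and (c)

Let $k=2$ in (b) and $k=1$ in (c), and put $\ell=\alpha^{-1/(k+2)}$. We must show that $\ell^2T_\alpha\to\min_{\mathcal K}E$.

Centre the coordinates at points $x_\alpha\to x_0\in\mathcal K$, and write $\xi=\ell y$. For a fixed $W\in C^2(\mathbb R^m)$, set $W_\alpha(\xi)=W(y)$. For bounded $y$ we have $\nabla^2W_\alpha/\alpha=O(\ell^k)$, so we may linearize $\mathcal M$, or each $G_j$, at $S$. Locally uniformly in $y$, this gives
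$$\ell^2\big(\mathcal H_\alpha[W_\alpha]-\alpha h_*\big)=\min_j\{\operatorname{tr}(\sigma_jD^2W)-V_{j,\alpha}\}+c|DW|^2+o(1),\tag{5.3}$$
where $V_{j,\alpha}(y)=\ell^{-k}(h_*-h_j(\ell y))$.

**Upper bound for $T_\alpha$.** Take $x_\alpha=x_0$, so that $V_{j,\alpha}\to V_j$. Take $W$ from Lemma 5(i), and use
$$\phi=W_\alpha+M\log(1-\rho),\qquad\rho=|\xi|^2/(L\ell)^2,$$
in (5.1). For fixed $L$ and large $\alpha$,
$$\nabla W_\alpha\cdot\nabla\rho=\frac{2y\cdot DW+o(1)}{(L\ell)^2}\le \frac{C}{(L\ell)^{2}},$$
with $C$ independent of $L$. By (2.3), (2.4) and (5.3), $\limsup\ell^2T_\alpha\le E(x_0)+C/L^2$. Since $L$ and $x_0$ are arbitrary,
$$\limsup\ell^2T_\alpha\le\inf_{\mathcal K}E.\tag{5.4}$$

**Lower bound for $T_\alpha$.** Pass to a sequence realizing $\liminf\ell^2T_\alpha$. Let $x_\alpha$ maximize $w$ on a component with $\mu^i=\mu_\alpha$. The equation gives $\mu_\alpha\le\alpha h(x_\alpha)$, so $h_*-h(x_\alpha)\le C\ell^k$ by (5.4). Along a subsequence, $x_\alpha\to x_0\in\mathcal K$. We have
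$$V_{j,\alpha}(0)\le C,\qquad\max_jV_{j,\alpha}\ge0.$$

We claim that, along a further subsequence, $V_{j,\alpha}(y)\to V_j(y-y_0)+v_0$ locally uniformly, for some $y_0\in\mathbb R^m$ and $v_0\ge0$.

- In (b), $D^2V_{1,\alpha}\to D^2V_1$ locally uniformly. Nonnegativity then bounds $DV_{1,\alpha}(0)$. A subsequential limit is a nonnegative quadratic polynomial with quadratic part $V_1$, so it has the stated form.
- In (c), $DV_{j,\alpha}\to DV_j$ locally uniformly. Evaluating $\max_jV_{j,\alpha}\ge0$ at large fixed multiples of $\pm e$ bounds both numbers $V_{j,\alpha}(0)$ from below. The limits are affine functions of $y\cdot e$ with slopes of opposite signs, and they cross at a height $v_0\ge0$.

Take the function of Lemma 5(ii), translate it by $y_0$, and call it $W$. Choose $L$ so that $W>W(0)$ on $\{|y|=L\}$. Since $w\le w(x_\alpha)$, the function $w-W_\alpha$ has a local maximum in $\{|y|<L\}$. At that point, by (5.3),
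$$\mu_\alpha=\mathcal H_\alpha[w]\le\mathcal H_\alpha[W_\alpha]\le\alpha h_*+\ell^{-2}\big(-E(x_0)+\eta+o(1)\big).$$
Hence $\liminf\ell^2T_\alpha\ge E(x_0)$. Together with (5.4), this shows that the infimum of $E$ is attained at $x_0$ and equals the limit. ∎

## 6. Proof of Theorem 4

The set $\mathcal K$ is finite. We use two standard facts about a nondegenerate well ([HS, §3]; [DS, Chapter 3]). Near each $x_0\in\mathcal K$:

- there is a smooth function $\varphi$ on $\Sigma$ with $\varphi\asymp|x-x_0|^2$ and $c|\nabla\varphi|^2=h_*-h$;
- for every smooth $f$ with $f(x_0)=0$, the equation $\nabla\varphi\cdot\nabla v=f$ has a smooth local solution.

Extend $\varphi$ to be constant along normals. Note that $|D\varphi|^2\asymp\varphi$. Write $\partial_t=Dd\cdot D$ and $\varepsilon=\alpha^{-1/2}$, and fix an integer $N\ge3$.

### A local approximate solution

Near $x_0$ we seek
$$U=-\alpha t+\varepsilon^{-1}\Phi,\qquad\Phi=\sum_{j=0}^{N+1}\varepsilon^j\Phi_j,\qquad\Phi_0=-\varphi,$$
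with $\partial_t\Phi_j=0$ on $\Sigma$. By (2.5),
$$\frac{\mathcal N[U]-c\alpha^2}\alpha=-\frac{2c}\varepsilon\partial_t\Phi+c|D\Phi|^2+\mathcal G(-D^2d+\varepsilon D^2\Phi,\ -Dd+\varepsilon D\Phi,\ \varepsilon^2).$$
Since $\partial_t\Phi_0=0$ and $x_0$ is regular, Lemma 3 shows that the right side is smooth in $(x,\varepsilon)$ near $(x_0,0)$. We require its Taylor coefficients in $\varepsilon$ to be constants $\gamma_j$:
$$-2c\,\partial_t\Phi_1+c|D\varphi|^2+\mathcal M(-D^2d)=\gamma_0:=h_*,$$
$$-2c\,\partial_t\Phi_{j+1}-2c\,D\varphi\cdot D\Phi_j+F_j=\gamma_j\qquad(1\le j\le N).$$
Here $F_j$ is a smooth function determined by $\Phi_0,\dots,\Phi_{j-1}$.

The first equation defines $\partial_t\Phi_1$, which vanishes on $\Sigma$ by the choice of $\varphi$. Suppose that $\Phi_0,\dots,\Phi_{j-1}$ and $\partial_t\Phi_j$ are known. Set $\gamma_j=F_j(x_0)$, and solve
$$2c\,\nabla\varphi\cdot\nabla\Phi_j=F_j-\gamma_j\quad\text{on }\Sigma$$
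for the trace of $\Phi_j$. This determines $\Phi_j$. The $j$-th equation then defines $\partial_t\Phi_{j+1}$, and this function vanishes on $\Sigma$. At the last step take $\Phi_{N+1}=0$ on $\Sigma$.

We obtain $U=-\alpha t-\sqrt\alpha\,\varphi+V$, where $V$ is bounded in $C^2$ and $\partial_tV=0$ on $\Sigma$. It satisfies
$$\mathcal N[U]=P_{x_0}+O(\varepsilon^{N-1}),\qquad P_{x_0}=c\alpha^2+\alpha\sum_{j=0}^N\gamma_j\varepsilon^j.\tag{6.1}$$
Shrink $\delta<1$ so that this holds on disjoint compact patches $\{\varphi\le2\delta,\ t\le2\delta\}$, one for each $x_0\in\mathcal K$. We will show that
$$\Lambda_\alpha=\max_{x_0\in\mathcal K}P_{x_0}+O(\varepsilon^{N-1}).\tag{6.2}$$

### Lower bound

In the patch of $x_0$, put $\psi=(\varphi+t^2)/\delta^2$ and $\rho=\psi^N$. Then $\partial_\nu\rho=0$ on $\Sigma$. On $\{\psi<1\}$,
$$-DU\cdot D\psi=\delta^{-2}\big(2\alpha t+\sqrt\alpha\,|D\varphi|^2\big)+O(1)\ge c_1\sqrt\alpha\,\psi-C.$$
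Since $|D\psi|^2\le C\psi$, we also have $|D\rho|+|D^2\rho|\le C\psi^{N-1}$.

The bracket in (2.3) is therefore at least $\psi^{N-1}(c_1\sqrt\alpha\,\psi-C)$. This is negative only where $\psi\le C\varepsilon$. There it is at least $-C\varepsilon^{N-1}$, and $1-\rho\ge\frac12$. Lemma 1(ii) gives $\Lambda_\alpha\ge P_{x_0}-C\varepsilon^{N-1}$.

### Upper bound

Let $g=g_N$. In the part of the collar outside the patches, extend $g(\varphi)$ by the constant $g(\delta)$, and extend $\zeta(\varphi)V$ by zero. Put
$$\bar U=-\alpha g(t)+\zeta(t)\big[-\sqrt\alpha\,g(\varphi)+\zeta(\varphi)V\big]\in C^2(\overline\Omega).$$
Then $\partial_\nu\bar U=\alpha$. We estimate $\mathcal N[\bar U]$ in three regions.

*Region 1: $t\le\delta$ and $\varphi\le\delta$, in some patch.* Here $\bar U=U+Z$ with $Z=\alpha(t-g(t))+\sqrt\alpha\,(\varphi-g(\varphi))$. By (2.2),
$$|DZ|+|D^2Z|\le C(\alpha t^{N-1}+\sqrt\alpha\,\varphi^N).$$
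Since $Dd\cdot D\varphi=0$,
$$2DU\cdot DZ+|DZ|^2=-\alpha^2\big(1-g'(t)^2\big)-\alpha\big(1-g'(\varphi)^2\big)|D\varphi|^2+O(|DZ|).$$
Lemma 2 gives
$$\mathcal N[\bar U]-\mathcal N[U]\le\alpha t^{N-1}(C-c_1\alpha t)+\sqrt\alpha\,\varphi^N(C-c_1\sqrt\alpha\,\varphi)\le C\alpha^{2-N}+C\varepsilon^{N-1}.$$
Since $N\ge3$, the right side is $O(\varepsilon^{N-1})$.

*Region 2: the rest of $\{t\le\delta\}$.* Here $h\circ\pi\le h_*-\eta$ for a fixed $\eta>0$. Up to a constant, $\bar U=-\alpha g(t)+V_0$, where $V_0$ is bounded in $C^2$ and $\partial_tV_0=O(t)$. Lemma 2, applied with base function $-\alpha t$, gives
$$\mathcal N[\bar U]\le c\alpha^2+(h_*-\eta)\alpha+C+C\alpha t-c_1\alpha^2t^N.$$
The supremum over $t$ of the last two terms is $O(\alpha^{1-1/(N-1)})=o(\alpha)$. So for large $\alpha$, $\mathcal N[\bar U]$ is below every $P_{x_0}$.

*Region 3: $t\ge\delta$.* Here $\mathcal N[\bar U]=O(\alpha)$.

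Lemma 1(i) now proves (6.2).

For large $\alpha$, the maximum in (6.2) is attained at the point whose list $(\gamma_0,\dots,\gamma_N)$ is lexicographically largest. Hence $\Lambda_\alpha$ has an expansion in powers of $\varepsilon$ with error $O(\varepsilon^{N-1})$, for every $N$. By uniqueness of asymptotic expansions, the coefficients do not depend on $N$. Theorem 3(b) identifies the coefficient of $\alpha^{1/2}$. ∎

## 7. Proof of Theorem 5

### Part (a)

Under a small $C^4$ perturbation, the maximum points of $h$ stay near the old ones. Regularity and the inequality $\nabla^2h<0$ persist there. This proves openness.

For density, first suppose that $a<A$, that $x\in\mathcal K$, and that $S(x)z=0$ with $|z|=1$. Repeat the argument of Theorem 3(a) in a frame that is parallel at $x$. It shows that $\operatorname{tr}(\sigma\nabla_vS)=0$ at $x$, for every tangent vector $v$ and every $\sigma$ attaining the maximum in $\mathcal M^+(S(x))$. There are two such matrices $\sigma$ differing by $(A-a)z\otimes z$. Hence $\langle(\nabla_vS)z,z\rangle=0$ for all $v$.

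It therefore suffices to perturb $\Sigma$ so that no point satisfies either of the following conditions:

1. for some unit vector $z$, $Sz=0$ and $\langle(\nabla_vS)z,z\rangle=0$ for all $v$;
2. the point is regular, $\nabla h=0$ and $\det\nabla^2h=0$.

These are semialgebraic conditions on the $4$-jet of the embedding. They are invariant under rigid motions and reparametrizations. So we may count their codimension for the graph of a function $f$ with $f(0)=0$ and $Df(0)=0$. At the origin, $S=D^2f$ and $\nabla S=D^3f$.

For fixed $z$, condition 1 imposes $2m$ independent linear equations. Since $z$ ranges over a sphere of dimension $m-1$, its codimension is at least $m+1$.

In condition 2 we have $\nabla_kh=\sigma^{ij}f_{ijk}$, and $\nabla_{kl}h$ equals $\sigma^{ij}f_{ijkl}$ plus a function of the $3$-jet. The operator $\sigma^{ij}\partial_{ij}$ maps cubic forms onto linear forms, and quartic forms onto quadratic forms. So condition 2 has codimension $m+1$.

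By Thom's jet transversality theorem [GG, Chapter II], the jets of a dense set of maps from an $m$-manifold avoid any given countable union of submanifolds of codimension greater than $m$. This proves density. ∎

### Part (b)

**Openness.** Suppose that all points of $\mathcal K$ are kinks, and perturb $\Sigma$ slightly in $C^3$. Each new maximum point lies in a neighbourhood where $h=\min(h_1,h_2)$ and both gradients are nonzero. At a maximum this forces $h_1=h_2$, which means that the small principal curvature vanishes. So the point is a kink.

**An example.** Choose a smooth convex body $D\subset\mathbb R^{n-1}$ with positive principal curvatures, whose sum $H$ has a unique and nondegenerate global maximum. For instance, perturb a prolate ellipsoid (an ellipse if $n=3$) slightly near one tip. For large $L$, consider the solid torus
$$\Omega=\{(x',x'')\in\mathbb R^2\times\mathbb R^{n-2}:\ (|x'|-L,\,x'')\in D\}.$$
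Over a point $\xi\in\partial D$ with outer normal $\nu$, its principal curvatures are those of $\partial D$ together with $\kappa=\nu_1/(L+\xi_1)$. Thus
$$h_-=\bar h-\tfrac{A-a}2|\kappa|,\qquad\bar h=aH+\tfrac{A+a}2\kappa.$$

For large $L$, the function $\bar h$ is a $C^2$-small perturbation of $aH$, uniformly over rotations of $D$. So it has a unique maximum point $\xi^*$, which is close to that of $H$ and depends continuously on the rotation. Rotate $D$ continuously so that the normal at the maximum of $H$ passes from $e_1$ to $-e_1$. For some intermediate rotation, $\nu_1(\xi^*)=0$. Fix that rotation.

Then $\kappa(\xi^*)=0$, so $\mathcal K$ is exactly the circle over $\xi^*$. On this circle $\nabla\bar h=0$. Also $\nabla\kappa\ne0$ there, because $\partial D$ has positive curvatures. Since $h_{1,2}=\bar h\mp\frac{A-a}2\kappa$, every point of $\mathcal K$ is a kink. ∎

**The coefficient in this example.** Here $b_1=b_2=a$ and $p_1=p_2=p:=\frac{A-a}2|\nabla\kappa(\xi^*)|$. The substitution $z=\psi'/\psi$ identifies the shooting values in Lemma 5 with the lowest Neumann eigenvalues of $-a\,\partial_r^2+p|r|$ on expanding intervals. These converge to the ground state energy on $\mathbb R$, which is $\mathfrak a\,a^{1/3}p^{2/3}$. Here $-\mathfrak a\approx-1.0188$ is the largest zero of the derivative of the Airy function. So on this smooth torus
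$$\lambda^-_\alpha=-a\alpha^2-\alpha\max h_-+\mathfrak a\,a^{1/3}p^{2/3}\alpha^{2/3}+o(\alpha^{2/3}),$$
whereas
$$\lambda^+_\alpha=-A\alpha^2-\alpha\max h_++O(\alpha^{1/2}).$$
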